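\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\infty}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathds{1}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\pscal}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\| #1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Hartree equation without the defocusing condition]{The Hartree equation for infinitely many particles:\\ global well-posedness without the defocusing condition}
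\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hartree equation
$$i\partial_t\gamma=[-\Delta+w*\rho_\gamma,\gamma]$$
for initial data of finite (free) energy relative to a homogeneous gas $f(-\Delta)$. For large data, global solutions were known when $\widehat w$ is non-negative or, in low dimension, has a small negative part. We construct unique global solutions, with conserved energy, for short-range potentials of any sign and any size. This holds in every dimension, at zero and at positive temperature. Singular interactions are allowed: all finite measures for $d=1$, all integrable functions for $d=2$, and for $d=3$ the attractive Yukawa potential and all stable finite measures. The main tool is a linear differential inequality for the number of excited particles, which comes from the boundedness of the operator $\gamma$.
\end{abstract}

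\maketitle
\tableofcontents

\section{Introduction}

In mean-field theory, a gas of identical quantum particles in $\R^d$ evolves according to the Hartree equation
\begin{equation}
\boxed{\phantom{\int}i\,\partial_t\gamma=\big[-\Delta+w*\rho_\gamma\,,\,\gamma\big].\phantom{\int}}
\label{eq:Hartree}
\end{equation}
The unknown is the one-particle density matrix, an operator $0\leq\gamma\leq1$ on $L^2(\R^d)$ with density $\rho_\gamma(x)=\gamma(x,x)$, and $w$ is the pair potential. When the number of particles $\tr\gamma$ is finite, the Cauchy problem is classical~\cite{BDF,Chadam}. If $w$ is bounded its sign is then irrelevant, because the mean field never exceeds the conserved quantity $\norm{w}_{L^\ii}\tr\gamma$.

An infinite homogeneous gas is described by a Fourier multiplier $\gamma_f=f(-\Delta)$. It has a constant density $\rho_0$ and is a stationary solution of~\eqref{eq:Hartree}. The basic examples are the Fermi sea and the Fermi, Bose and Boltzmann gases at temperature $T>0$,
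\begin{equation}
\1(-\Delta\leq\mu),\qquad \frac{1}{e^{(-\Delta-\mu)/T}\pm1},\qquad e^{(\Delta+\mu)/T}.
\label{eq:gases}
\end{equation}
Near such a state the particle number is of no help. An attractive interaction can draw particles from an unlimited reservoir, and one may fear that an infinite cluster forms in finite time.

Lewin and Sabin~\cite{LS1} were the first to solve~\eqref{eq:Hartree} in this setting. They proved global well-posedness for data of finite relative (free) energy and $w\in L^1\cap L^\ii$. Their results hold for $d\geq2$ at zero temperature, and for $d\leq3$ at positive temperature, with $\nabla w\in L^1\cap L^\ii$ if $d=3$. They require the \emph{defocusing condition} $\widehat w\geq0$, up to a small negative part if $d\leq2$, which makes the relative energy coercive. The remaining case is left open in~\cite[Sec.~2.1]{LS1}, and the possibility of blow-up is mentioned again in~\cite{LS3}.

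Later works dealt with singular defocusing potentials. Chen, Hong and Pavlovi\'c~\cite{CHP1} treated $w=\delta$ at zero temperature for $d=2,3$. Hadama and Hong~\cite{HH} treated finite measures with $\widehat w\geq0$ at positive temperature for $d=3$, gave an analogue for $d=1$, and left $d=2$ open. De Suzzoni~\cite{dS} rewrote~\eqref{eq:Hartree} as an equation for random fields, and obtained global solutions for $w=\delta$ and $d=2,3$ around general Fourier multipliers. For small perturbations of linearly stable states there is also a scattering theory~\cite{LS2,CHP2,CS,BHS}. We know of no result for large data without a defocusing condition.

We show here that this condition is unnecessary, and so are the restrictions on the dimension. For instance, if $w$ is even and
\begin{equation}
|w(x)|\leq C(1+|x|)^{-d-\epsilon},
\label{eq:short_range}
\end{equation}
then~\eqref{eq:Hartree} is globally well-posed in the energy space around each of the states~\eqref{eq:gases}, for every $d\geq1$.

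The mechanism is simple. As in~\cite{dS}, we write $\gamma=(Y+Z)(Y+Z)^*$, where $Y$ is a free wave and $Z$ is Hilbert-Schmidt, and we regard $Y$ and $Z$ as vector-valued functions of $x$. We think of $M=\int|Z|^2$ as the number of excited particles. Its derivative contains the cubic term
$$\Im\int_{\R^d}\big(w*|Z|^2\big)\pscal{Z,Y}.$$
H\"older's inequality bounds this term by $M^{3/2}$, which allows blow-up. But $Z$ stays bounded in \emph{operator norm}, and $Y$ is essentially localized in momentum. Hence the overlap $\pscal{Z,Y}$ is of order one on each unit cube, however many particles the cube contains. The cubic term is therefore $O(M)$, and $M$ grows at most exponentially.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:mass} contains the argument just described, which makes no use of the energy. In Section~\ref{sec:energy} we write the relative entropy as an integral of zero-temperature energies and prove the conservation law for smooth $w$. General potentials are reached in Section~\ref{sec:proof}.

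\section{Main results}\label{sec:results}

\subsection{The energy space}
Let $\Pi_\mu^-=\1(-\Delta\leq\mu)$ and $\Pi_\mu^+=1-\Pi_\mu^-$. For $\mu\in\R$ and $0\leq\gamma\leq1$, the relative kinetic energy $\tr(-\Delta-\mu)(\gamma-\Pi_\mu^-)$ of~\cite{FLLS} is
\begin{equation}
K_\mu(\gamma):=\norm{(-\Delta-\mu)_+^{1/2}\gamma^{1/2}}_{\gS^2}^2+\norm{(-\Delta-\mu)_-^{1/2}(1-\gamma)^{1/2}}_{\gS^2}^2\in[0,\ii].
\label{eq:def_K}
\end{equation}
We consider the same reference states as~\cite{LS1}.

\smallskip

\noindent$\bullet$ \emph{Zero temperature.} Here $\gamma_f=\Pi_\mu^-$ with $\mu>0$, and we let $\cH(\gamma):=K_\mu(\gamma)$.

\smallskip

\noindent$\bullet$ \emph{Positive temperature.} Let $S\in C^0([0,1])$ be such that $-S'$ is operator monotone on $(0,1)$, and
\begin{equation}
S'(0^+)=+\ii,\qquad S'(1^-)\leq0,\qquad\int_0^1S'(\lambda)_+^{d/2}\,d\lambda<\ii.
\label{eq:hyp_S}
\end{equation}
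Then $S'$ is strictly decreasing. We take $f=(S')^{-1}$ and $\cH(\gamma):=\cH_S(\gamma,\gamma_f)$, where
$$\cH_S(A,B)=-\tr\big(S(A)-S(B)-S'(B)(A-B)\big)$$
for matrices. For operators, $\cH_S(A,B)$ is the limit of $\cH_S(P_kAP_k,P_kBP_k)$ along finite-rank projections $P_k\nearrow1$. By~\cite[Thm.~2]{LS0} this limit exists, does not depend on $(P_k)$, and is weakly lower semi-continuous in $(A,B)$.

\smallskip

All the states~\eqref{eq:gases} are covered. For the Bose gas (with $\mu<0$) and the Boltzmann gas, a constraint $\gamma\leq c$ is reduced to $\gamma\leq1$ by replacing $\gamma$, $w$, $S$ with $\gamma/c$, $cw$, $S(c\,\cdot)/c$.

We write $\sigma_\gamma:=\rho_\gamma-\rho_0$ and define the energy space
$$\boxed{\cK:=\big\{0\leq\gamma\leq1\ :\ \cH(\gamma)<\ii,\ \sigma_\gamma\in L^1+L^2\big\}.}$$
Except for the one-dimensional Fermi sea, the condition on $\sigma_\gamma$ is automatic and $\cK$ is the space of~\cite{LS1}. Indeed, the Lieb-Thirring inequalities of~\cite[Thm.~2.1]{FLLS} and~\cite[Lem.~9, Thm.~7]{LS1} then imply
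\begin{equation}
\int_{\R^d}\min\big(|\sigma_\gamma|,\sigma_\gamma^2\big)\leq C\,\cH(\gamma).
\label{eq:LT}
\end{equation}
For $d=2$ they read, with a constant $K_{\rm LT}>0$,
\begin{equation}
K_{\rm LT}\int_{\R^2}\sigma_\gamma^2\leq\cH(\gamma).
\label{eq:LT2}
\end{equation}
For the one-dimensional Fermi sea there is no such inequality~\cite{FLLS}. The condition on $\sigma_\gamma$ then amounts to $\sigma_\gamma\in L^2(\R)$, and it serves to define the interaction energy.

\subsection{Global solutions in the energy space}
Throughout the paper, $w$ is a real, even, finite measure. We fix an exponent $p\in[1,\ii]$ such that
\begin{equation}
p>d/4,\qquad\text{and}\qquad w\in L^p(\R^d)\ \text{ if }p>1.
\label{eq:hyp_w}
\end{equation}
This is no restriction for $d\leq3$, where we may take $p=1$. Let
$$\frac1q:=\frac12-\frac1{4p},\qquad \cR:=L^2+L^{q/2},\qquad \cV:=L^2\cap L^{2p}=\cR^*.$$
Then $2\leq q\leq4$, and $q$ is subcritical for the Sobolev embedding of $H^1$. Young's inequality gives
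\begin{equation}
\norm{w*\sigma}_\cV\leq C\norm{\sigma}_\cR.
\label{eq:Young}
\end{equation}
We will see in Corollary~\ref{cor:admissible} that $\sigma_\gamma\in\cR$ for $\gamma\in\cK$. The relative (free) energy
$$\cF(\gamma):=\cH(\gamma)+\frac12D_w(\sigma_\gamma),\qquad D_w(\sigma):=\int_{\R^d}(w*\sigma)\,\sigma,$$
is therefore finite on $\cK$.

Since $2p>d/2$, the Hamiltonian $-\Delta+V(t)$ has a unitary propagator $U_V(t,s)$ for every real $V\in L^\ii_{\rm loc}(\R,\cV)$, see~\cite{Yajima}. We write $U_V(t)=U_V(t,0)$. By a \emph{solution} of~\eqref{eq:Hartree} with initial datum $\gamma_0$, we mean a family $\gamma(t)$ such that $t\mapsto\sigma_{\gamma(t)}\in\cR$ is measurable and locally bounded, and
\begin{equation}
\gamma(t)=U_V(t)\,\gamma_0\,U_V(t)^*,\qquad V(t)=w*\sigma_{\gamma(t)}.
\label{eq:solution}
\end{equation}
The constant $w*\rho_0$ has been dropped since it commutes with $\gamma$. This is the formulation used in~\cite[Sec.~5]{LS1} and~\cite{HH}. For bounded $w$ it is equivalent to Duhamel's formula.

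Finally, with $C_z=z+[-1/2,1/2)^d$, let
$$\norm{W}_{\ell^1L^2}:=\sum_{z\in\Z^d}\norm{W}_{L^2(C_z)}.$$

\begin{theorem}[Global solutions without the defocusing condition]\label{thm:main}
Let $d\geq1$ and let $\gamma_f$ be a reference state as above, at zero or positive temperature. Assume~\eqref{eq:hyp_w} and at least one of the following conditions:
\begin{itemize}
\item[(a)] $d=1$;
\item[(b)] $d=2$ and $\liminf_{|k|\to\ii}\widehat w(k)>-K_{\rm LT}/\pi$, which holds for all $w\in L^1$;
\item[(c)] $d\geq3$, $w\in\ell^1L^2$ and $w_-\in L^{d/2}$;
\item[(d)] $d=3$ and $w$ is stable, that is, $D_w(b)\geq0$ for all $0\leq b\in L^2$;
\item[(e)] $\widehat w\geq0$.
\end{itemize}
Then, for every $\gamma_0\in\cK$, equation~\eqref{eq:Hartree} has a unique solution on $\R$. It stays in $\cK$, the function $\cH(\gamma(t))$ is locally bounded, and
$$\cF(\gamma(t))=\cF(\gamma_0),\qquad\forall t\in\R.$$
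Moreover $\cH(\gamma(t))\leq Ce^{C|t|}$, provided in case \textup{(c)} that $w_-\in L^s$ for some $s>d/2$.
\end{theorem}

Conditions (a)--(c) cover all the potentials~\eqref{eq:short_range}. They also cover $w=-c\,\delta$ for $d=1$ and $w=-c\,e^{-|x|}/|x|$ for $d=3$, for every $c>0$. In (c), the assumption on $w_-$ follows from $w\in\ell^1L^2$ when $d\leq4$. Condition (d) holds for every non-negative measure, whatever the sign of $\widehat w$.

The hypotheses of the global results in~\cite[Thms.~1, 2, 4, 9]{LS1}, \cite{CHP1} and~\cite{HH} all imply (a), (b) or (e). The theorem goes further even for $\widehat w\geq0$. It includes the one-dimensional Fermi sea, positive temperature for $d\geq4$, and the two-dimensional case left open in~\cite{HH}. Uniqueness requires only a bound on the density. When~\eqref{eq:LT} holds, this bound follows from a bound on $\cH(\gamma(t))$.

Let us also say what is not proved. For $d\geq3$ we do not treat potentials in $L^1\cap L^\ii$ which lie outside $\ell^1L^2$ and satisfy neither (d) nor (e). Such potentials have no integrable radial non-increasing majorant. We also do not know whether the exponential bound is optimal.

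\subsection{General momentum distributions}
For bounded potentials, the homogeneous state need not minimize any energy. It may be anisotropic, discontinuous or linearly unstable.

\begin{theorem}[Global solutions around a general homogeneous state]\label{thm:general}
Let $d\geq1$ and $w\in\ell^1L^2\cap L^\ii$. Let $g$ be measurable with $0\leq g(k)\leq G(|k|^2)\leq1$, where $G$ is non-increasing and $\int_{\R^d}G(|k|^2)\,dk<\ii$. Let $\gamma_g=g(-i\nabla)$ and assume that
$$0\leq\gamma_0\leq1,\qquad \gamma_0^{1/2}-\gamma_g^{1/2}\in\gS^2.$$
Then~\eqref{eq:Hartree} has a unique solution on $\R$, in the sense of~\eqref{eq:solution} with $p=\ii$ and $\rho_0=(2\pi)^{-d}\int g$. It satisfies $\norm{\gamma(t)^{1/2}-\gamma_g^{1/2}}_{\gS^2}\leq Ce^{C|t|}$.
\end{theorem}

No regularity is required of $\gamma_0$. By the Powers-St{\o}rmer inequality $\norm{A^{1/2}-B^{1/2}}_{\gS^2}^2\leq\norm{A-B}_{\gS^1}$ of~\cite{PS}, it suffices that $\gamma_0-\gamma_g$ be trace-class.

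\subsection*{Notation}
We let $\gH=L^2(\R^d)$. The trace class and the Hilbert-Schmidt class are $\gS^1$ and $\gS^2$, and $\norm{\cdot}$ without a subscript is the operator norm. Scalar products are linear in the second variable, $x_\pm=\max(\pm x,0)$, and the Fourier transform is unitary. Constants $C$ may depend on $d$, $w$, the reference state and the initial datum. The exceptions are~\eqref{eq:LT} and~\eqref{eq:Young}, which involve no initial datum, and Lemma~\ref{lem:overlap}.

\section{Excited particles \& global solutions for bounded potentials}\label{sec:mass}

In this section we prove uniqueness for all potentials satisfying~\eqref{eq:hyp_w}, and global existence for $w\in\ell^1L^2\cap L^\ii$. The class of initial data will contain those of both theorems.

\subsection{Operators as vector-valued functions}
Let $A$ be a bounded operator such that $\chi A\in\gS^2$ for all $\chi\in C^\ii_c$. We identify it, through its kernel, with the function $x\mapsto A(x,\cdot)$ in $L^2_{\rm loc}(\R^d,\gH)$. From now on $|A|$ and $\pscal{A,B}$ denote the \emph{pointwise} norm and scalar product, which are functions of $x$. Then $\rho_{AA^*}=|A|^2$ and $\gS^2=L^2(\R^d,\gH)$, with $\tr(A^*B)=\int\pscal{A,B}$. Operators multiplying on the left act on the variable $x$. Multiplication on the right by a unitary operator does not change the pointwise scalar products.

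\begin{lemma}[Overlap with low momenta]\label{lem:overlap}
Let $\Lambda\geq1$ and let $A$ be bounded. Then
\begin{equation}
|\Pi_\Lambda^-A|+\Lambda^{-1/2}|\nabla\Pi_\Lambda^-A|\leq C\Lambda^{d/4}\norm{A}\qquad\text{on }\R^d.
\label{eq:pointwise}
\end{equation}
If $B\in\gS^2$ and $W\in\ell^1L^2$, then
\begin{equation}
\boxed{\Big|\int_{\R^d}W\pscal{B,\Pi_\Lambda^-A}\Big|\leq C\Lambda^{d/2}\norm{A}\,\norm{B}\,\norm{W}_{\ell^1L^2}.}
\label{eq:overlap}
\end{equation}
The constants depend only on $d$.
\end{lemma}

The point of~\eqref{eq:overlap} is that $B$ enters only through its operator norm.

\begin{proof}
We have $(\Pi_\Lambda^-A\phi)(x)=\pscal{A^*e_x,\phi}_\gH$, where $\widehat{e_x}(k)=(2\pi)^{-d/2}e^{-ik\cdot x}\1(k^2\leq\Lambda)$. This gives~\eqref{eq:pointwise}. The integral in~\eqref{eq:overlap} equals $\tr(B^*W\Pi_\Lambda^-A)$, so it is at most $\norm{A}\norm{B}\norm{W\Pi_\Lambda^-}_{\gS^1}$ in absolute value. We conclude with the Birman-Solomjak inequality~\cite[Thm.~4.5]{Simon}
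\begin{equation}
\norm{W(x)\chi(-i\nabla)}_{\gS^1}\leq C\norm{W}_{\ell^1L^2}\norm{\chi}_{\ell^1L^2},
\label{eq:BS}
\end{equation}
since the ball $\{k^2\leq\Lambda\}$ meets at most $C\Lambda^{d/2}$ cubes.
\end{proof}

\subsection{Splitting the solution}
A single momentum cut-off is not enough at positive temperature, so we use a family of them. Suppose that $\gamma_0=\int_0^1\gamma_{0,\lambda}\,d\lambda$ for a weakly measurable family $0\leq\gamma_{0,\lambda}\leq1$, and that $\Lambda=\Lambda(\lambda)\geq1$ is a measurable function with
\begin{equation}
\int_0^1\Big(\Lambda^{d/2}+\norm{\Pi_\Lambda^+\gamma_{0,\lambda}^{1/2}}_{\gS^2}^2\Big)\,d\lambda<\ii.
\label{eq:adm1}
\end{equation}
Let
$$Y_\lambda(t):=e^{it\Delta}\Pi_\Lambda^-\gamma_{0,\lambda}^{1/2},\qquad Z_{0,\lambda}:=\Pi_\Lambda^+\gamma_{0,\lambda}^{1/2}.$$
We view $Y=(Y_\lambda)$ and $Z_0=(Z_{0,\lambda})$ as functions with values in $\gK:=L^2((0,1),\gH)$. By~\eqref{eq:pointwise} and~\eqref{eq:adm1}, $Z_0\in L^2(\R^d,\gK)$ and $|Y(t,x)|\leq\kappa$ for some constant $\kappa>0$.

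We call $\gamma_0$ \emph{admissible} if it has such a decomposition for which
\begin{equation}
r(t):=|Y(t)|^2-\rho_0\qquad\text{satisfies}\qquad\norm{r(t)}_{L^2}\leq C(1+|t|).
\label{eq:adm2}
\end{equation}
To check this condition, note that $r$ is bounded and that
\begin{equation}
r(t)=\sigma_{e^{it\Delta}\gamma_0e^{-it\Delta}}-2\Re\pscal{Y(t),e^{it\Delta}Z_0}-|e^{it\Delta}Z_0|^2.
\label{eq:r}
\end{equation}
Since $L^\ii\cap(L^1+L^2)\subset L^2$, condition~\eqref{eq:adm2} holds as soon as $\sigma_{e^{it\Delta}\gamma_0e^{-it\Delta}}$ is bounded in $L^1+L^2$, uniformly in $t$.

We will use the Strichartz inequality~\cite{KT}, whose proof is unchanged for functions with values in a Hilbert space. Let $\theta=8p/d\in(2,\ii]$. If $i\partial_tz=-\Delta z+F_1+F_2$ on an interval $I\ni t_0$, then
\begin{equation}
\norm{z}_{\cS(I)}:=\norm{z}_{L^\ii_tL^2_x}+\norm{z}_{L^\theta_tL^q_x}\leq C\Big(\norm{z(t_0)}_{L^2}+\norm{F_1}_{L^1_tL^2_x}+\norm{F_2}_{L^{\theta'}_tL^{q'}_x}\Big).
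\label{eq:Strichartz}
\end{equation}

Fix an admissible $\gamma_0$. To a real potential $V\in L^\ii_{\rm loc}(\R,\cV)$ we associate
\begin{equation}
Z(t):=U_V(t)Z_0-i\int_0^tU_V(t,s)V(s)Y(s)\,ds.
\label{eq:def_Z}
\end{equation}
This is the unique solution with locally finite $\cS$ norm of
\begin{equation}
i\partial_tZ=-\Delta Z+V(Y+Z),\qquad Z(0)=Z_0.
\label{eq:Z}
\end{equation}
Indeed $\norm{VZ}_{L^{q'}}\leq\norm{V}_{L^{2p}}\norm{Z}_{L^q}$ and $\theta'<\theta$, so that $VZ$ is a small perturbation in~\eqref{eq:Strichartz} on short intervals. Duhamel's formula for $U_V(t)-e^{it\Delta}$ shows that
\begin{equation}
Y_\lambda(t)+Z_\lambda(t)=U_V(t)\gamma_{0,\lambda}^{1/2},\qquad\text{hence}\qquad\norm{Z_\lambda(t)}\leq2.
\label{eq:op_bound}
\end{equation}
The relative density of $U_V(t)\gamma_0U_V(t)^*$ is therefore
\begin{equation}
\sigma=|Y+Z|^2-\rho_0=r+2\Re\pscal{Y,Z}+|Z|^2.
\label{eq:sigma}
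\end{equation}
Finally, let $N(t):=1+t^2+\norm{Z(t)}_{L^2}^2$. From~\eqref{eq:def_Z} and the unitarity of $U_V$ we get
\begin{equation}
N'(t)=2t+2\Im\int_{\R^d}V\pscal{Z,Y},\qquad \norm{Z(t)}_{L^2}\leq\norm{Z_0}_{L^2}+\kappa\Big|\int_0^t\norm{V(s)}_{L^2}\,ds\Big|.
\label{eq:mass}
\end{equation}

\subsection{Uniqueness and global existence}

\begin{lemma}[Stability]\label{lem:stability}
Assume~\eqref{eq:hyp_w} and let $\gamma_0$ be admissible. For $j=1,2$, let $Z_j$ and $\sigma_j$ be associated with $V_j$ as above. Suppose that $V_j=w*(\sigma_j+e_j)$, with $\norm{\sigma_j(t)}_\cR+\norm{e_j(t)}_\cR\leq L$ for $|t|\leq T$. Then
$$\sup_{|t|\leq T}\norm{Z_1(t)-Z_2(t)}_{L^2}\leq C_{L,T}\norm{e_1-e_2}_{L^2([-T,T],\cR)}.$$
In particular, \eqref{eq:Hartree} has at most one solution with initial datum $\gamma_0$.
\end{lemma}

\begin{proof}
All constants may depend on $L$ and $T$. By~\eqref{eq:Young} and~\eqref{eq:mass}, $V_j$ is bounded in $\cV$ and $Z_j$ is bounded in $L^2$. By~\eqref{eq:sigma}, $|Z_j|^2$ is then bounded in $L^1\cap\cR\subset L^{q/2}$. With $z=Z_1-Z_2$, it follows that
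$$\norm{V_1-V_2}_\cV\leq C\big(\norm{z}_{L^2}+\norm{z}_{L^q}+\norm{e_1-e_2}_\cR\big).$$
The same quantity bounds $F_1=(V_1-V_2)Y$ in $L^2$ and $F_2=(V_1-V_2)Z_1+V_2z$ in $L^{q'}$. For $|I|\leq1$, inequality~\eqref{eq:Strichartz} gives
$$\norm{z}_{\cS(I)}\leq C\Big(\norm{z(t_0)}_{L^2}+|I|^{1-2/\theta}\norm{z}_{\cS(I)}+\norm{e_1-e_2}_{L^2(I,\cR)}\Big).$$
We absorb the middle term by taking $|I|$ small, and iterate from $z(0)=0$.
\end{proof}

\begin{proposition}[Exponential bound on the number of excited particles]\label{prop:bounded}
Let $d\geq1$, $w\in\ell^1L^2\cap L^\ii$ and $p=\ii$. For every admissible $\gamma_0$, equation~\eqref{eq:Hartree} has a unique solution on $\R$. It satisfies $N(t)\leq Ce^{C|t|}$, where $C$ depends on $w$ only through an upper bound on $\norm{w}_{\ell^1L^2}$.
\end{proposition}

\begin{proof}
We have to solve~\eqref{eq:Z} with $V=w*\sigma$ and $\sigma$ given by~\eqref{eq:sigma}. Here $\cR=L^1+L^2$ and $\cV=L^2\cap L^\ii$. Hence $Z\mapsto V(Y+Z)$ is Lipschitz on bounded subsets of $L^2(\R^d,\gK)$, locally uniformly in $t$. The contraction principle gives a maximal solution, which is global if $N$ stays finite.

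We split $V=V_1+V_2$ with $V_2=w*|Z|^2$. Then
$$\norm{V_1}_{L^2}\leq\norm{w}_{L^1}\big(\norm{r}_{L^2}+2\kappa\norm{Z}_{L^2}\big)\leq C\norm{w}_{\ell^1L^2}N^{1/2},$$
so that $|\int V_1\pscal{Z,Y}|\leq C\norm{w}_{\ell^1L^2}N$. Translations are uniformly bounded on $\ell^1L^2$, hence $\norm{V_2}_{\ell^1L^2}\leq C\norm{w}_{\ell^1L^2}N$. We now apply~\eqref{eq:overlap} for each $\lambda$, using~\eqref{eq:op_bound}:
$$\Big|\int_{\R^d}V_2\pscal{Z,Y}\Big|\leq\int_0^1\Big|\int_{\R^d}V_2\pscal{Z_\lambda,Y_\lambda}\Big|\,d\lambda\leq C\norm{w}_{\ell^1L^2}\,N\int_0^1\Lambda^{d/2}\,d\lambda.$$
By~\eqref{eq:mass} we obtain $|N'|\leq CN$, and Gr\"onwall's lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We show that $\gamma_0$ is admissible. Take $\gamma_{0,\lambda}=\1(\gamma_0>\lambda)$ and $\Lambda=1+\sup\{e\geq0:G(e)>\lambda/4\}$, with $\sup\emptyset=0$. Then $\int_0^1\Lambda^{d/2}\,d\lambda<\ii$, because $G(|k|^2)$ is integrable.

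Let $E=\gamma_0^{1/2}-\gamma_g^{1/2}$ and $T_\lambda=\gamma_0^{-1/2}\1(\gamma_0>\lambda)$. We have
$$Z_{0,\lambda}=\Pi_\Lambda^+\gamma_0^{1/2}T_\lambda=\Pi_\Lambda^+ET_\lambda+\big(\gamma_g^{1/2}\Pi_\Lambda^+\big)Z_{0,\lambda}T_\lambda,$$
and $\norm{\gamma_g^{1/2}\Pi_\Lambda^+}\,\norm{T_\lambda}\leq1/2$. Iterating this identity gives $\norm{Z_{0,\lambda}}_{\gS^2}\leq2\norm{ET_\lambda}_{\gS^2}$. Since $\int_0^1T_\lambda^2\,d\lambda\leq1$, condition~\eqref{eq:adm1} follows. Next, $|e^{it\Delta}\gamma_g^{1/2}|^2=\rho_0$, so that
$$\sigma_{e^{it\Delta}\gamma_0e^{-it\Delta}}=2\Re\pscal{e^{it\Delta}\gamma_g^{1/2},e^{it\Delta}E}+|e^{it\Delta}E|^2$$
is bounded in $L^1+L^2$. This gives~\eqref{eq:adm2}.

Proposition~\ref{prop:bounded} now provides the solution, with $\norm{V(t)}_{L^2}\leq CN(t)\leq Ce^{C|t|}$. For the last claim we write $\gamma(t)^{1/2}-\gamma_g^{1/2}=U_VEU_V^*+[U_V,\gamma_g^{1/2}]U_V^*$. Here
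$$[U_V(t),\gamma_g^{1/2}]=-i\int_0^tU_V(t,s)\,[V(s),\gamma_g^{1/2}]\,U_V(s)\,ds,$$
and $\norm{V\gamma_g^{1/2}}_{\gS^2}=\rho_0^{1/2}\norm{V}_{L^2}$.
\end{proof}

\section{Relative entropy \& conservation of the free energy}\label{sec:energy}

We return to the reference states of Theorem~\ref{thm:main}. We first reduce positive temperature to zero temperature, and then compute how $K_\mu$ varies in an external potential.

\subsection{A layer-cake formula}

\begin{proposition}[Entropy as an integral of kinetic energies]\label{prop:layer}
At positive temperature we have, for all $0\leq\gamma\leq1$,
\begin{equation}
\cH_S(\gamma,\gamma_f)=\int_0^1K_{S'(\lambda)}\big(\1(\gamma>\lambda)\big)\,d\lambda.
\label{eq:layer}
\end{equation}
\end{proposition}

The formula for matrices and the inequality $\geq$ are due to Lewin and Sabin~\cite[proof of Thm.~7]{LS1}, who state the equality without proof. We need both directions, so we recall their argument and supply the converse.

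\begin{proof}
We write $\mu=S'(\lambda)$, and denote by $K^h_\mu$ the functional~\eqref{eq:def_K} with a self-adjoint operator $h$ in place of $-\Delta$.

Consider first a matrix $B$ with spectrum in $(0,1)$, and let $h=S'(B)$. Let $A=\int_0^1\Gamma_\lambda\,d\lambda$ with $0\leq\Gamma_\lambda\leq1$. Since $K^h_\mu(\Gamma_\lambda)=\tr(h-\mu)(\Gamma_\lambda-\1(B>\lambda))$, we find
$$\int_0^1K^h_\mu(\Gamma_\lambda)\,d\lambda-\cH_S(A,B)=\tr\big(S(A)-S(0)\big)-\int_0^1S'(\lambda)\tr\Gamma_\lambda\,d\lambda.$$
If $Av=av$ with $v$ normalized, then $c(\lambda)=\pscal{v,\Gamma_\lambda v}$ lies in $[0,1]$ and has integral $a$. As $S'$ decreases, $\int_0^1S'c\leq\int_0^aS'=S(a)-S(0)$. Thus
\begin{equation}
\cH_S(A,B)\leq\int_0^1K^h_\mu(\Gamma_\lambda)\,d\lambda,\qquad\text{with equality if }\Gamma_\lambda=\1(A>\lambda).
\label{eq:layer_finite}
\end{equation}

To prove $\geq$ in~\eqref{eq:layer}, we use the equality case for $A_k=P_k\gamma P_k$ and $B_k=P_k\gamma_fP_k$ on the range of $P_k$. For $R>0$, the functions $\chi_\pm(y)=\min\big((S'(y)-\mu)_\pm,R\big)^{1/2}$ are continuous on $[0,1]$, with $\chi_-(0)=0$. The integrand in~\eqref{eq:layer_finite} is at least
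$$\norm{\chi_+(B_k)\1(A_k>\lambda)}_{\gS^2}^2+\norm{\chi_-(B_k)\1(A_k\leq\lambda)}_{\gS^2}^2.$$
These operators converge strongly to the same expressions with $\gamma$ and $\gamma_f$, unless $\lambda$ is one of the countably many eigenvalues of $\gamma$. We let $k\to\ii$, then $R\to\ii$, and use Fatou's lemma.

For the converse we discretize the spectrum of the Laplacian. For $0<\delta<1$, let $h_\delta=\delta^2(1+\lfloor-\Delta/\delta^2\rfloor)$. This operator has pure point spectrum, and $0\leq h_\delta+\Delta\leq\delta^2$. Let $E_\lambda=\1\big(-\Delta\notin(\mu-\delta,\mu+\delta)\big)$ and
$$\Gamma_\lambda=E_\lambda\1(\gamma>\lambda)E_\lambda+(1-E_\lambda)\1(h_\delta<\mu),\qquad A_\delta=\int_0^1\Gamma_\lambda\,d\lambda.$$
The range of $1-E_\lambda$ does not contribute to $K^{h_\delta}_\mu(\Gamma_\lambda)$. On the range of $E_\lambda$ we have $(h_\delta-\mu)_\pm\leq(1+\delta)(-\Delta-\mu)_\pm$. Hence $K^{h_\delta}_\mu(\Gamma_\lambda)\leq(1+\delta)K_\mu(\1(\gamma>\lambda))$.

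We now choose projections $P_k$ which commute with $h_\delta$. Restricting to their range decreases $K^{h_\delta}_\mu$. Applying~\eqref{eq:layer_finite} there and letting $k\to\ii$, we get
$$\cH_S\big(A_\delta,f(h_\delta)\big)\leq(1+\delta)\int_0^1K_\mu\big(\1(\gamma>\lambda)\big)\,d\lambda.$$
As $\delta\to0$ we have $E_\lambda\to1$, $A_\delta\to\gamma$ and $f(h_\delta)\to\gamma_f$ strongly. The lower semi-continuity of $\cH_S$ ends the proof.
\end{proof}

From now on we treat both temperatures together. We let
$$\big(\gamma_\lambda,\mu(\lambda)\big):=\begin{cases}(\gamma,\mu)&\text{at zero temperature,}\\ \big(\1(\gamma>\lambda),S'(\lambda)\big)&\text{at positive temperature.}\end{cases}$$
In both cases $(U\gamma U^*)_\lambda=U\gamma_\lambda U^*$ for $U$ unitary, and
\begin{equation}
\boxed{\gamma=\int_0^1\gamma_\lambda\,d\lambda,\qquad\cH(\gamma)=\int_0^1K_{\mu(\lambda)}(\gamma_\lambda)\,d\lambda.}
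\label{eq:both}
\end{equation}
As in~\cite{LS1,HH}, we cut each layer at about twice its Fermi energy. We take $\Lambda:=2+2\mu_+$, so that $\int_0^1\Lambda^{d/2}\,d\lambda<\ii$ by~\eqref{eq:hyp_S}. Since $1+k^2\leq2(k^2-\mu)$ for $k^2>\Lambda$, we have
\begin{equation}
\norm{\Pi_\Lambda^+\gamma^{1/2}}_{H^1}^2\leq2K_\mu(\gamma)\qquad\text{for all }0\leq\gamma\leq1.
\label{eq:high}
\end{equation}

\subsection{Kinetic energy and current}
Fix $\mu\in\R$ and an integer $m>1+d/2$. If $K_\mu(\gamma)<\ii$, then $\gamma^{1/2}\in W^{1,\ii}+H^1$ by~\eqref{eq:pointwise} and~\eqref{eq:high}. We may thus define, for real $W\in C_c^\ii$,
$$j_\gamma:=2\Im\pscal{\gamma^{1/2},\nabla\gamma^{1/2}},\qquad J_\gamma(W):=\int_{\R^d}\nabla W\cdot j_\gamma.$$

\begin{lemma}[Energy balance]\label{lem:balance}
Let $0\leq\gamma\leq1$ with $K_\mu(\gamma)<\ii$. Then $J_\gamma$ extends continuously to real $W\in H^m$, and
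\begin{equation}
J_\gamma(W)^2\leq4K_\mu(\gamma)\int_{\R^d}|\nabla W|^2\rho_\gamma.
\label{eq:current}
\end{equation}
Let $V\in L^\ii_{\rm loc}(\R,H^m)$ be real and $\gamma(t)=U_V(t)\gamma U_V(t)^*$. Then $K_\mu(\gamma(t))$ is locally bounded and, for real $W\in C^\ii_c$,
\begin{align}
K_\mu(\gamma(t))-K_\mu(\gamma)&=-\int_0^tJ_{\gamma(s)}(V(s))\,ds,\label{eq:balance}\\
\int_{\R^d}W\big(\rho_{\gamma(t)}-\rho_\gamma\big)&=\int_0^tJ_{\gamma(s)}(W)\,ds.\label{eq:continuity}
\end{align}
\end{lemma}

We will obtain~\eqref{eq:current} from a gauge transformation, as in the classical proof of Bloch's theorem on currents in ground states~\cite{Bohm}.

\begin{proof}
We prove~\eqref{eq:balance} more generally for the propagator $U(t)$ of $-\epsilon\Delta+V(t)$, with $\epsilon\in\{0,1\}$. Let
$$A(t)=U(t)\gamma^{1/2},\qquad B(t)=U(t)(1-\gamma)^{1/2},\qquad y(t)=e^{i\epsilon t\Delta}\Pi_\Lambda^-\gamma^{1/2}.$$
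The function $z=A-y$ solves $i\partial_tz=-\epsilon\Delta z+Vz+Vy$ with $z(0)\in H^1$. Multiplication by $V$ is bounded on $H^1$ and $y$ is bounded in $W^{1,\ii}$, hence $z\in C^0(\R,H^1)$. In particular $\norm{WA(t)}_{H^1}\leq C\norm{W}_{H^m}$, locally uniformly in $t$. Since $A(t)=\gamma(t)^{1/2}U(t)$, we have $j_{\gamma(t)}=2\Im\pscal{A,\nabla A}$. For $\epsilon=1$, identity~\eqref{eq:continuity} is then the usual continuity equation for the $H^1_{\rm loc}$ solution $A$.

Let $h=-\Delta-\mu$ and $R\geq\Lambda$, and set $\alpha=h_+^{1/2}\Pi_R^-$ and $\beta=h_-^{1/2}$. These multipliers are bounded and compactly supported, so $\norm{\alpha W}_{\gS^2}+\norm{\beta W}_{\gS^2}\leq C_R\norm{W}_{L^2}$. Duhamel's formulas for $\alpha A$ and $\beta B$ therefore hold in $\gS^2$, and give
\begin{equation}
\Big[\norm{\alpha A}_{\gS^2}^2+\norm{\beta B}_{\gS^2}^2\Big]_0^t=\int_0^t\ell_s(V(s))\,ds,
\label{eq:truncated}
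\end{equation}
where
$$\ell_s(W):=2\Im\tr\Big((\alpha A)^*\alpha WA+(\beta B)^*\beta WB\Big)$$
with $A$ and $B$ taken at time $s$. This functional is continuous on $L^2$.

Let $W\in C^\ii_c$ be real. Then $\alpha^2W$ and $\beta^2W$ are trace-class by~\eqref{eq:BS}, and $\tr(\beta^2W)$ is real. Using $BB^*=1-AA^*$ and $\alpha^2-\beta^2=h\Pi_R^-$, we obtain
$$\ell_s(W)=2\Im\tr\big(A^*h\Pi_R^-WA\big)=2\Im\mathfrak q(\Pi_R^-A,WA),$$
where $\mathfrak q(u,v)=\int\big(\pscal{\nabla u,\nabla v}-\mu\pscal{u,v}\big)$. Now $\Pi_R^-A=A-\Pi_R^+z$ and $2\Im\mathfrak q(A,WA)=-J_{\gamma(s)}(W)$. Hence
$$\big|\ell_s(W)+J_{\gamma(s)}(W)\big|\leq C\norm{\Pi_R^+z(s)}_{H^1}\norm{W}_{H^m},$$
with $C$ independent of $R$. This shows that $J_{\gamma(s)}$ extends to $H^m$. It also shows that $\ell_s\to-J_{\gamma(s)}$ in $H^{-m}$ as $R\to\ii$, locally uniformly in $s$. Monotone convergence on the left of~\eqref{eq:truncated} yields~\eqref{eq:balance}.

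Finally, take $\epsilon=0$ and $V=W\in C^\ii_c$. Then $A(t)=e^{-itW}\gamma^{1/2}$ has the current $j_\gamma-2t\rho_\gamma\nabla W$, and~\eqref{eq:balance} becomes
$$0\leq K_\mu\big(e^{-itW}\gamma e^{itW}\big)=K_\mu(\gamma)-tJ_\gamma(W)+t^2\int_{\R^d}|\nabla W|^2\rho_\gamma$$
for all $t\in\R$. This proves~\eqref{eq:current}, which extends to $H^m$ because $\rho_\gamma\in L^1+L^\ii$.
\end{proof}

\begin{corollary}[Data of finite energy are admissible]\label{cor:admissible}
Every $\gamma_0\in\cK$ is admissible, with the decomposition~\eqref{eq:both} and $\Lambda=2+2\mu_+$. Moreover $\sigma_{\gamma_0}\in\cR$, with a norm controlled by $\cH(\gamma_0)$ and $\norm{\sigma_{\gamma_0}}_{L^1+L^2}$.
\end{corollary}

\begin{proof}
By~\eqref{eq:high} we have $\norm{Z_0}_{H^1}^2\leq2\cH(\gamma_0)$, which gives~\eqref{eq:adm1}. By~\eqref{eq:r} we have $r(0)\in L^2$. The claim on $\sigma_{\gamma_0}$ follows from~\eqref{eq:sigma} and $H^1\subset L^q$.

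The free evolution leaves $\cH$ invariant, by~\eqref{eq:both}. So~\eqref{eq:adm2} follows from~\eqref{eq:LT}, except for the one-dimensional Fermi sea. In that case we apply Lemma~\ref{lem:balance} with $V=0$ to $\gamma=\Pi_\Lambda^-\gamma_0\Pi_\Lambda^-$. We have $K_\mu(\gamma)\leq K_\mu(\gamma_0)$ and $\rho_{\gamma(t)}=|Y(t)|^2\leq\kappa^2$. By~\eqref{eq:current} and~\eqref{eq:continuity}, $\norm{r(t)-r(0)}_{H^{-1}}\leq C|t|$. The Fourier transform of $r(t)$ is supported in $\{|k|\leq2\sqrt\Lambda\}$, so the same bound holds in $L^2$.
\end{proof}

\subsection{Conservation law for smooth potentials}

\begin{proposition}[Conservation of the relative free energy]\label{prop:conservation}
Let $w\in\ell^1L^2\cap L^\ii$ be such that $(1+k^2)^m\widehat w$ is bounded, and let $\gamma_0\in\cK$. Then the solution of Proposition~\ref{prop:bounded} stays in $\cK$, the function $\cH(\gamma(t))$ is locally bounded, and $\cF(\gamma(t))$ is constant. Furthermore, for $t\geq0$ and every real Lipschitz function $\phi$ of compact support,
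\begin{equation}
\Big(\int\phi^2\rho_{\gamma(t)}\Big)^{1/2}\leq\Big(\int\phi^2\rho_{\gamma_0}\Big)^{1/2}+2\norm{\nabla\phi}_{L^\ii}\int_0^t\cH(\gamma(s))^{1/2}\,ds.
\label{eq:transport}
\end{equation}
\end{proposition}

\begin{proof}
We have $L^1+L^2\subset H^{-m}$, and convolution with $w$ maps $H^{-m}$ to $H^m$. Thus $V\in L^\ii_{\rm loc}(\R,H^m)$, and Lemma~\ref{lem:balance} applies to $\gamma_\lambda(t)=U_V(t)\gamma_{0,\lambda}U_V(t)^*$ for almost every $\lambda$. By~\eqref{eq:current}, \eqref{eq:balance} and Gr\"onwall's lemma,
$$K_{\mu(\lambda)}(\gamma_\lambda(t))\leq e^{|t|}\Big(K_{\mu(\lambda)}(\gamma_{0,\lambda})+\int_{-|t|}^{|t|}\int_{\R^d}|\nabla V(s)|^2\rho_{\gamma_\lambda(s)}\,dx\,ds\Big).$$
We integrate in $\lambda$ and use $\rho_{\gamma(s)}\leq2\kappa^2+2|Z(s)|^2$. This shows that $\cH(\gamma(t))$ is locally bounded.

Let $J_t:=\int_0^1J_{\gamma_\lambda(t)}\,d\lambda$. By~\eqref{eq:current} and the Cauchy-Schwarz inequality, the integral converges absolutely and
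\begin{equation}
|J_t(W)|\leq2\,\cH(\gamma(t))^{1/2}\Big(\int|\nabla W|^2\rho_{\gamma(t)}\Big)^{1/2}.
\label{eq:current_total}
\end{equation}
In particular $J_t$ is locally bounded in $H^{-m}$. Integrating~\eqref{eq:balance} and~\eqref{eq:continuity} in $\lambda$ gives
$$\cH(\gamma(t))-\cH(\gamma(s))=-\int_s^tJ_\tau(V(\tau))\,d\tau,\qquad\int W\big(\sigma(t)-\sigma(s)\big)=\int_s^tJ_\tau(W)\,d\tau.$$
The second identity extends to $W\in H^m$ by density. Hence $\sigma$ is locally Lipschitz in $H^{-m}$, and $V$ is locally Lipschitz in $H^m$. Since $w$ is even,
$$D_w(\sigma(t))-D_w(\sigma(s))=\int\big(V(t)+V(s)\big)\big(\sigma(t)-\sigma(s)\big).$$
Therefore
$$\cF(\gamma(t))-\cF(\gamma(s))=\int_s^tJ_\tau\Big(\frac{V(t)+V(s)}2-V(\tau)\Big)\,d\tau=O(|t-s|^2),$$
and $\cF(\gamma(t))$ is constant.

Finally, let $\phi\in C^\ii_c$ and $u(t)=\int\phi^2\rho_{\gamma(t)}$. Taking $W=\phi^2$ in~\eqref{eq:current_total} gives $|u'|\leq4\norm{\nabla\phi}_{L^\ii}\cH(\gamma(t))^{1/2}u^{1/2}$. This implies~\eqref{eq:transport}, and the Lipschitz case follows by mollification.
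\end{proof}

\section{A priori bounds \& global well-posedness in the energy space}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. Uniqueness follows from Corollary~\ref{cor:admissible} and Lemma~\ref{lem:stability}. For existence we regularize $w$, bound the regularized solutions uniformly, and pass to the limit.

\subsubsection*{Step 1. Regularization}
Let $w_n=e^{\Delta/n}w$. Propositions~\ref{prop:bounded} and~\ref{prop:conservation} apply to $w_n$ and give a global solution $\gamma_n(t)\in\cK$ with initial datum $\gamma_0$. In Steps 1 and 2 we drop the index $n$ from $Z$, $\sigma$, $V$, $N$, and we write $H(t)=\cH(\gamma_n(t))$. All constants are independent of $n$. Since $\sigma_{\gamma_0}\in\cR$, the initial energies are bounded by~\eqref{eq:Young}, so that
\begin{equation}
H(t)+\frac12D_{w_n}(\sigma(t))\leq C.
\label{eq:energy_bound}
\end{equation}

Let $Z^\pm=(\Pi_\Lambda^\pm Z_\lambda)_\lambda$. By~\eqref{eq:pointwise} and~\eqref{eq:op_bound}, $|Z^-|\leq C$ pointwise. We write
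\begin{equation}
\sigma=a+b,\qquad b:=|Z^+|^2,\qquad a:=r+\int_0^1a_\lambda\,d\lambda,
\label{eq:ab}
\end{equation}
where
$$a_\lambda:=\Re\pscal{2Y_\lambda+Z_\lambda^-,Z_\lambda^-}+2\Re\pscal{Y_\lambda+Z_\lambda^-,Z_\lambda^+}.$$
We claim that
\begin{equation}
\norm{a}_{L^2}^2+\norm{b}_{L^1}\leq CN,\qquad\norm{Z^+}_{H^1}^2\leq2H,\qquad\int_{\R^d}b^{1+2/d}\leq CH.
\label{eq:ab_bounds}
\end{equation}
The first bound follows from~\eqref{eq:adm2} and the pointwise bounds on $Y$ and $Z^-$. The second is~\eqref{eq:high}, because $Z_\lambda^+=\Pi_\Lambda^+\gamma_{n,\lambda}(t)^{1/2}U_V(t)$. The third is the usual Lieb-Thirring inequality~\cite{LT}, $\int\rho_\Gamma^{1+2/d}\leq C\tr(-\Delta)\Gamma$ for $0\leq\Gamma\leq1$, applied to $\Gamma=\int_0^1Z_\lambda^+(Z_\lambda^+)^*\,d\lambda$. We also note that, by~\eqref{eq:mass},
\begin{equation}
|N'|\leq CN+C\norm{V}_{L^2}^2.
\label{eq:mass_crude}
\end{equation}

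\subsubsection*{Step 2. Uniform bounds}
We show that $N\leq Ce^{C|t|}$ and that $H$ is locally bounded, uniformly in $n$. We also get $H\leq Ce^{C|t|}$ in the cases stated in the theorem. We take $t\geq0$, since negative times are handled in the same way.

\smallskip

\noindent\emph{Case} (a). By~\eqref{eq:ab_bounds}, $\norm{b}_{L^2}^2\leq(\int b)^{1/2}(\int b^3)^{1/2}\leq C(NH)^{1/2}$. Hence
$$|D_{w_n}(\sigma)|+\norm{V}_{L^2}^2\leq C\norm{\sigma}_{L^2}^2\leq CN+C(NH)^{1/2}.$$
Then~\eqref{eq:energy_bound} gives $H\leq CN$, and~\eqref{eq:mass_crude} gives $|N'|\leq CN$.

\smallskip

\noindent\emph{Case} (b). Here we use that the particles of a heavy cluster must come from far away. There are $0\leq c<K_{\rm LT}/\pi$ and $k_0$ such that $\widehat{w_n}(k)=e^{-k^2/n}\widehat w(k)\geq-c$ for $|k|\geq k_0$. Thus
$$\frac12D_{w_n}(\sigma)=\pi\int_{\R^2}\widehat{w_n}|\widehat\sigma|^2\geq-\pi c\norm{\sigma}_{L^2}^2-C\norm{e^{\Delta}\sigma}_{L^2}^2.$$
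By~\eqref{eq:LT2} the first term can be absorbed in~\eqref{eq:energy_bound}. Let $m_z=\int_{C_z}|Z(t)|^2$. Young's inequality on $\Z^2$ gives $\norm{e^\Delta|Z|^2}_{L^2}^2\leq C\sum_zm_z^2$. Using~\eqref{eq:sigma}, we get
\begin{equation}
H\leq CN+C\sum_{z\in\Z^2}m_z^2\leq CN+C\Sigma,\qquad\Sigma:=\sum_{m_z\geq L^2}m_z^2,
\label{eq:2D}
\end{equation}
where we choose $L=12\kappa$. Let $I(t)=\int_0^tH^{1/2}$. Since $\norm{V}_{L^2}\leq CH^{1/2}$ by~\eqref{eq:LT2}, the second bound in~\eqref{eq:mass} gives $N^{1/2}\leq C(1+t+I)$.

The sum $\Sigma$ has finitely many terms. If it is not empty, we set, for the given time $t$,
$$\phi(x)=\max_{m_z\geq L^2}\big(m_z^{1/2}-L\operatorname{dist}(x,C_z)\big)_+.$$
Each function in the maximum is supported in a square of side $3m_z^{1/2}/L$. Therefore
$$\norm{\phi Z(t)}_{L^2}\geq\Sigma^{1/2},\quad\norm{\phi}_{L^2}\leq\frac3L\Sigma^{1/2},\quad\norm{\phi}_{L^\ii}\leq\Sigma^{1/4},\quad\norm{\nabla\phi}_{L^\ii}\leq L.$$
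We insert $\phi$ in~\eqref{eq:transport}, where the density is $|Y+Z|^2$ and $|Y|\leq\kappa$. This gives
$$\Sigma^{1/2}\leq\norm{\phi Z_0}_{L^2}+2\kappa\norm{\phi}_{L^2}+2LI\leq\Sigma^{1/4}\norm{Z_0}_{L^2}+\frac12\Sigma^{1/2}+2LI.$$
So $\Sigma^{1/2}\leq C(1+I)$. Now~\eqref{eq:2D} reads $I'=H^{1/2}\leq C(1+t+I)$, and Gr\"onwall's lemma bounds $I$, $H$ and $N$.

\smallskip

\noindent\emph{Case} (c). The norms $\norm{w_n}_{\ell^1L^2}$ are bounded, so $N\leq Ce^{Ct}$ by Proposition~\ref{prop:bounded}. As $w\in L^1\cap L^2$, we have $|D_{w_n}(\sigma)-D_{w_n}(b)|\leq CN^{3/2}$. For $L\geq1$, let $\eta(L)=\norm{w_-\1(w_->L)}_{L^{d/2}}$. Since $b\geq0$, the inequalities of Young and Sobolev give
$$-D_{w_n}(b)\leq L\norm{b}_{L^1}^2+\eta(L)\norm{b}_{L^1}\norm{b}_{L^{d/(d-2)}}\leq CLN^2+C\eta(L)NH.$$
By~\eqref{eq:energy_bound},
$$H\leq CLN^2+C\eta(L)NH.$$
We have $\eta(L)\to0$ as $L\to\ii$. On a bounded time interval we can therefore absorb the last term, with $L$ independent of $n$. If $w_-\in L^s$ with $s>d/2$, then $\eta(L)$ decays at least like a power of $L$. We can then take for $L$ a multiple of a power of $N$, and we obtain $H\leq Ce^{Ct}$.

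\smallskip

\noindent\emph{Case} (d). Let $X$ be $Y$ or $Y+Z^-$, and let $\xi=\pscal{Z^+,X}$. By~\eqref{eq:overlap} and duality, $\norm{\xi}_{L^2(C_z)}\leq C$ for all $z$. By~\eqref{eq:pointwise} and $\Lambda^{1/2}\norm{Z_\lambda^+}_{L^2}\leq\norm{\nabla Z_\lambda^+}_{L^2}$,
$$\norm{\xi}_{H^1}\leq C\int_0^1\Lambda^{3/4}\norm{\nabla Z_\lambda^+}_{L^2}\,d\lambda\leq CH^{1/2}.$$
The Gagliardo-Nirenberg inequality on each cube then gives
$$\int_{\R^3}|\xi|^{10/3}\leq C\sum_{z\in\Z^3}\norm{\xi}_{L^2(C_z)}^{4/3}\norm{\xi}_{H^1(C_z)}^2\leq CH.$$
By~\eqref{eq:ab_bounds} we also have $\norm{b}_{L^{10/7}}\leq\norm{b}_{L^1}^{1/4}\norm{b}_{L^{5/3}}^{3/4}\leq CN^{1/4}H^{9/20}$. Each of $|a|$ and $|\pscal{Z,Y}|$ is at most $C+2|\xi|$, for one of the two choices of $X$. Hence
\begin{equation}
\int_{\R^3}\big(|w_n|*b\big)\big(|a|+|\pscal{Z,Y}|\big)\leq CN+CN^{1/4}H^{3/4}.
\label{eq:3D}
\end{equation}
Stability gives $D_{w_n}(b)=D_w(e^{\Delta/(2n)}b)\geq0$, and we have $|D_{w_n}(a)|\leq CN$. So~\eqref{eq:energy_bound} and~\eqref{eq:3D} imply $H\leq CN$. We then write $V=w_n*a+w_n*b$ in~\eqref{eq:mass} and use~\eqref{eq:3D} again. This gives $|N'|\leq CN$.

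\smallskip

\noindent\emph{Case} (e). We argue as for the Gross-Pitaevskii equation with a non-zero condition at infinity, see for instance~\cite{deLaire}. Since $0\leq\widehat{w_n}\leq C$, we have $\norm{V}_{L^2}^2\leq CD_{w_n}(\sigma)$. By~\eqref{eq:energy_bound}, both $H$ and $\norm{V}_{L^2}$ are bounded, and~\eqref{eq:mass_crude} controls $N$.

\subsubsection*{Step 3. Passing to the limit}
We restore the index $n$ and work on $[-T,T]$. By Step~2, \eqref{eq:ab_bounds} and $H^1\subset L^q$, the densities $\sigma_n$ are uniformly bounded in $\cR$. We have
$$V_n=w*(\sigma_n+e_n),\qquad e_n:=(e^{\Delta/n}-1)\sigma_n.$$
We claim that $e_n(t)\to0$ in $\cR$ for every $t$. Since the heat kernel is an approximate identity, it suffices to show that
\begin{equation}
\lim_{y\to0}\ \sup_n\norm{\sigma_n(t,\cdot+y)-\sigma_n(t)}_\cR=0.
\label{eq:equi}
\end{equation}
We use~\eqref{eq:ab}. The function $r(t)\in L^2$ does not depend on $n$. The function $Z_n^+$ is bounded in $H^1$ and $q$ is subcritical, so its translates converge in $L^q$ uniformly in $n$. This handles $b$ in $L^{q/2}$. Finally,~\eqref{eq:pointwise} gives
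$$\norm{a_\lambda}_{L^2}+\Lambda^{-1/2}\norm{\nabla a_\lambda}_{L^2}\leq C\Lambda^{d/4}\big(\norm{Z_{n,\lambda}}_{L^2}+\norm{\nabla Z_{n,\lambda}^+}_{L^2}\big).$$
By the Cauchy-Schwarz inequality,
$$\int_0^1\norm{a_\lambda(\cdot+y)-a_\lambda}_{L^2}\,d\lambda\leq C_T\Big(\int_0^1\Lambda^{d/2}\min\big(1,\Lambda|y|^2\big)\,d\lambda\Big)^{1/2},$$
which tends to $0$ with $y$. This proves~\eqref{eq:equi}.

By dominated convergence, $e_n\to0$ in $L^2([-T,T],\cR)$. Lemma~\ref{lem:stability} shows that $Z_n$ converges in $C^0([-T,T],L^2)$ to some $Z$. Since $Z_n^-$ is bounded in $L^\ii$ and $Z_n^+$ is bounded in $H^1$, the convergence also holds in $L^q$ by interpolation. Define $\sigma$ by~\eqref{eq:sigma} and let $V=w*\sigma$. Then, for every $t$ and with uniform bounds,
\begin{equation}
\sigma_n(t)\to\sigma(t)\ \text{ in }\cR,\qquad V_n(t)\to V(t)\ \text{ in }\cV.
\label{eq:CV}
\end{equation}
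Using~\eqref{eq:Strichartz} and dominated convergence, we can pass to the limit in the linear equation~\eqref{eq:Z}, and also in the same equation without the source $VY$. Thus $Z$ is the function associated with $V$, and $U_{V_n}(t)\to U_V(t)$ strongly. It follows that $\gamma(t)=U_V(t)\gamma_0U_V(t)^*$ has relative density $\sigma(t)$. As $T$ is arbitrary, it is a solution of~\eqref{eq:Hartree} on $\R$.

\subsubsection*{Step 4. Conservation of the energy}
The quantity
$$K_\mu(U\gamma U^*)=\norm{(-\Delta-\mu)_+^{1/2}U\gamma^{1/2}}_{\gS^2}^2+\norm{(-\Delta-\mu)_-^{1/2}U(1-\gamma)^{1/2}}_{\gS^2}^2$$
is lower semi-continuous under strong convergence of the unitary operator $U$. By~\eqref{eq:both} and Fatou's lemma,
$$\cH(\gamma(t))\leq\liminf_{n\to\ii}\cH(\gamma_n(t)).$$
Hence $\gamma(t)\in\cK$, and $\cH(\gamma(t))$ satisfies the bounds of Step~2. By~\eqref{eq:CV}, $D_{w_n}(\sigma_n(t))\to D_w(\sigma(t))$ for every $t$. The conservation law for $\gamma_n$ therefore gives $\cF(\gamma(t))\leq\cF(\gamma_0)$.

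We get the opposite inequality from uniqueness, as in~\cite{LS1}. The family $s\mapsto\gamma(t+s)$ is the unique solution with initial datum $\gamma(t)\in\cK$. What we have just proved applies to it, and at $s=-t$ gives $\cF(\gamma_0)\leq\cF(\gamma(t))$. Theorem~\ref{thm:main} is proved.\qed

\end{document}
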